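\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defn}[1]{\emph{\boldmath\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\Alg}{\mathsf{Alg}_{\mathrm{label}}}

\title{A Short Proof of Optimal Bounds for Stochastic Online Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{stochastic online sorting}, $n$ independent uniform numbers from $[0,1]$ arrive one at a time, and each must be written permanently into an array of $n$ cells before the next is seen. The \emph{cost} is the total variation of the final array. Hu (SODA 2026) gave a deterministic algorithm with expected cost $\log n\cdot 2^{O(\log^* n)}$. The optimal bound $O(\log n)$ has since been obtained in expectation by Hermansen (ESA 2026), and with high probability by Fan and Kang.

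We give one short proof of both $O(\log n)$ bounds, and hence of Hu's theorem. The algorithm is deterministic, repeats three steps, and has neither recursion nor a failure mode. The analysis rests on a partition of $[0,1)$ that controls overfull and underfull intervals at the same time, and on a single Chernoff bound.
\end{abstract}

\section{Introduction}

An instance of the \defn{online sorting problem} \cite{AABK23} consists of $n$ \defn{items} $x_1,\dots,x_n\in[0,1]$, revealed in this order, and an array $A$ of $n$ empty \defn{cells}. Each item must be assigned an empty cell before the next one is revealed, and it never moves afterwards. At the end the algorithm pays
\[
\cost(A)=\sum_{i=1}^{n-1}\bigl|A[i+1]-A[i]\bigr|.
\]
Against an adversary, the best achievable cost is $\Theta(\sqrt n)$, even with randomization \cite{AABK23,ABBKK24}.

\paragraph{Stochastic online sorting.} In the \defn{stochastic} version, the items are independent and uniform on $[0,1]$. Abrahamsen et al.\ \cite{ABBKK24} introduced this version and achieved cost $\tilde O(n^{1/4})$. The main theorem of Hu \cite[Theorem 1.1]{Hu26} is that a deterministic algorithm achieves expected cost $\log n\cdot 2^{O(\log^* n)}$. Hu also proved a lower bound of $\Omega(\log n)$. Hermansen \cite{Her26a,Her26b} closed the gap in expectation, and Fan and Kang \cite{FK26} obtained $O(\log n)$ with high probability.

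\paragraph{This paper: One argument for both bounds.} We prove the following two theorems for all $n\ge2$. The first implies Hu's main theorem.

\begin{theorem}\label{thm:exp}
Stochastic online sorting has a deterministic algorithm whose expected cost is $O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:whp}
There is an absolute constant $C$ such that, for every $t\ge0$, the same algorithm has cost at most $C(\log n+t)$ with probability at least $1-e^{-t}$.
\end{theorem}

With $t=10\ln n$, Theorem~\ref{thm:whp} also implies the polylogarithmic high-probability bound of \cite[Theorem 1.3]{Hu26}.

The $O(\log n)$ bounds are known, and our contribution is the proof. An algorithm that reserves cells for ranges of values faces two difficulties: some ranges receive too many items, and others receive too few. We resolve both with the same greedy rule, and bound both by the same random variable. We never condition on a good event or track the distribution of overflowing items, and the cost bounds for different phases are independent. The only outside result we use is the Chernoff bound.

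Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:main} contains the algorithm and the whole proof, and can be read on its own.

\section{Related Work}\label{sec:related}

\paragraph{Adaptive allocation.} Hu \cite{Hu26} and, independently, Kalavas, Platanos and Tolias \cite{KPT26} introduced the idea of working in phases and laying out unused cells in sorted order, so as to compensate for past fluctuations. Our refill step comes from there. Their buffers are large enough for all of them to behave well with high probability. This gives cost $O(\log^2 n)$ in \cite{KPT26}. To get close to $\log n$, Hu merges segments through dampening buffers and then recurses on non-uniform inputs.

\paragraph{The optimal bounds.} The closest work is Hermansen's \cite{Her26a,Her26b}. His algorithm has $O(\log n)$ phases of expected cost $O(1)$ each, and he extends it to higher dimensions and to larger arrays. This outline, including the choice to fill three quarters of the working cells in a phase, should be credited to him. Fan and Kang \cite{FK26} use buckets of constantly many, not necessarily consecutive, cells. Their theorem holds in the more general random-order model, which was studied earlier by Platanos and Tolias \cite{PT26}. We treat only independent uniform items, and obtain the expectation and the tail bound from one estimate. We have seen only abstracts and excerpts of \cite{Her26a,Her26b,FK26}, so we cannot compare the proofs line by line, and individual steps below may have counterparts there.

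\paragraph{Matching and hashing.} Our greedy rule is Kanoria's Hierarchical Greedy \cite{Kan21} in one dimension. It is closely related to the blocked probing of Pagh, Pagh and Ru\v{z}i\'c \cite{PPR07}, and counting keys in dyadic intervals is a standard way to analyze such hash tables. Our partition is a two-sided form of the Calder\'on--Zygmund stopping-time decomposition \cite{CZ52}. Blocks whose density of free slots is bounded on both sides also appear in recent work on linear probing \cite{ABKS26}.

\section{Technical Overview}\label{sec:overview}

\paragraph{Labels.} We give some empty cells a \emph{label}, a provisional value. Labeling a run of unused cells in increasing order adds at most $2$ to the cost, however long the run is. Replacing a label by an item, or by another label, adds at most twice the distance between the two values.

\paragraph{Items and holes.} A phase has $m$ cells labeled $0,1/m,\dots,(m-1)/m$. The next $3m/4$ items are matched greedily to these labels, which leaves $m/4$ \emph{holes}. The holes are then matched, by the same rule, to the labels of the next phase, of which there are at least $m/2$. Unused cells take the remaining labels. Thus every phase sees a perfect grid, whatever happened before it.

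\paragraph{One partition for both matchings.} An interval $I$ expects $\frac34m|I|$ items. If it gets at most $m|I|$, it has room for its items now. If it gets at least $\frac12m|I|$, it has room for its holes in the next phase. We bisect $[0,1)$ for as long as both conditions survive. Then nothing moves between the resulting pieces, and a Chernoff bound shows that a typical piece has length $O(1/m)$. So the $m$ labels move a total distance of $O(1)$ in expectation.

\section{The Algorithm and Its Analysis}\label{sec:main}

\subsection{Notations}

We assume that all items lie in $[0,1)$, which holds with probability $1$. A \defn{dyadic interval} is a subinterval of $[0,1)$ of the form $[a2^{-\ell},(a+1)2^{-\ell})$ with integers $a,\ell\ge0$. For a power of two $m$, the \defn{$m$-slots} are the points $0,1/m,\dots,(m-1)/m$. A dyadic interval $I$ of length $|I|\ge1/m$ contains exactly $m|I|$ of them.

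The procedure $\Match_m$ receives at most $m$ \defn{keys} from $[0,1)$, one at a time, and gives them distinct $m$-slots. Each run starts with all slots free. For a key $x$, it finds the shortest dyadic interval of length at least $1/m$ that contains both $x$ and a free slot, and gives $x$ the leftmost free slot in that interval.

\begin{lemma}\label{lem:local}
Partition $[0,1)$ into dyadic intervals of length at least $1/m$. If each part $I$ contains at most $m|I|$ keys, then $\Match_m$ gives every key a slot in its own part.
\end{lemma}

\begin{proof}
Suppose this holds for all keys before $x$, and let $I$ be the part containing $x$. Slots in $I$ have gone only to earlier keys from $I$, and there are fewer than $m|I|$ of those. So $I$ has a free slot. The dyadic intervals containing $x$ are nested, so the one chosen for $x$ lies inside $I$.
\end{proof}

\subsection{The Algorithm $\Alg$}

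An empty cell either carries a \defn{label} in $[0,1)$ or is \defn{fresh}. Initially all cells are fresh. Let $n_j$ be the number of empty cells at the start of phase $j$, so that $n_1=n$, and let $m_j$ be the largest power of two that is at most $n_j/2$. As long as $n_j\ge8$ (so that $m_j\ge4$), phase $j$ runs as follows.

\begin{enumerate}
\item \textbf{Refill.} Go through the $m_j$-slots in increasing order. If a slot is not the label of an empty cell, make it the label of the leftmost fresh cell.
\item \textbf{Place.} Run $\Match_{m_j}$ on the next $3m_j/4$ items. Write each item, on arrival, into the empty cell labeled by the slot it gets.
\item \textbf{Relabel.} Call the $m_j/4$ labeled cells that are still empty \defn{holes}. Run $\Match_{m_{j+1}}$ on their labels, in increasing order, and replace each label by the slot it gets.
\end{enumerate}
When fewer than $8$ empty cells remain, fill them from left to right.

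\subsection{The Analysis}

\paragraph{Proof of correctness.} The numbers $n_j$ and $m_j$ depend only on $n$. From $2m_j\le n_j<4m_j$ and $n_{j+1}=n_j-3m_j/4$ we get $m_j\le n_{j+1}\le\frac{13}{16}n_j$. Hence the number of phases is $R=O(\log n)$, and
\begin{equation}\label{eq:half}
m_{j+1}\ge m_j/2 .
\end{equation}
By induction, at the start of phase $j$ the fresh cells form a suffix of the array and the labels are distinct $m_j$-slots. Step 1 has enough fresh cells because $n_j\ge m_j$, and afterwards each $m_j$-slot labels exactly one empty cell. Step 3 has enough slots by \eqref{eq:half}. So the algorithm is well defined on every input.

\paragraph{Proof of efficiency.} Fix a phase $j$ and write $m=m_j$. Let $N(I)$ be the number of items of this phase that lie in $I$. Call a dyadic interval $I$ \defn{balanced} if
\[
\tfrac12\,m|I|\;\le\; N(I)\;\le\; m|I| .
\]
The interval $[0,1)$ is balanced, since it contains exactly $3m/4$ items. Starting from $[0,1)$, keep bisecting any interval that is longer than $2/m$ and has two balanced halves. The intervals left at the end are the \defn{blocks} of the phase. They partition $[0,1)$, and each is balanced and has length at least $2/m$.

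Let $s_j(y)$ be the number of $m$-slots in the block containing $y$, and put
\[
Z_j=\sum_{\text{blocks }I}m|I|^2=\int_0^1 s_j(y)\,dy .
\]

\begin{lemma}\label{lem:cost}
On every input, $\cost(A)\le 14+\sum_{j=1}^R(2+2Z_j)$.
\end{lemma}

\begin{proof}
Define the \emph{value} of a cell to be its item if it is filled, its label if it is empty and labeled, and $0$ if it is fresh. The vector of values starts at $0$ and ends at $A$. By the triangle inequality, adding a vector $D$ to it raises its cost by at most $\cost(D)$, and $\cost(D)\le2\sum_i|D[i]|$.

Step 1 adds a vector that increases within $[0,1)$ along one contiguous range and is zero elsewhere. Such a vector has cost at most $2$.

In Steps 2 and 3 of phase $j$, each of the $m=m_j$ labeled cells gets one new value. We claim that this value lies in the same block as the old one. Each block $I$ contains $N(I)\le m|I|$ items, so Lemma~\ref{lem:local} proves the claim for Step 2. It follows that the number of holes with labels in $I$ is exactly
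\[
m|I|-N(I)\;\le\;\tfrac12\,m|I|\;\le\; m_{j+1}|I| .
\]
Since also $|I|\ge2/m\ge1/m_{j+1}$, Lemma~\ref{lem:local} proves the claim for Step 3. Thus each of the $m|I|$ values in block $I$ changes by at most $|I|$, and the two steps raise the cost by at most $2Z_j$.

Finally, each of the at most $7$ items after the last phase raises the cost by at most $2$.
\end{proof}

We use the Chernoff bound in the following form \cite[Corollary 4.6]{MU05}: a binomial random variable $X$ with mean $\mu$ satisfies $\Pr[|X-\mu|\ge\delta\mu]\le2e^{-\delta^2\mu/3}$ for $0<\delta<1$.

\begin{lemma}\label{lem:tail}
For every phase $j$, every $y\in[0,1)$ and every integer $s\ge1$, we have $\Pr[s_j(y)=s]\le4e^{-s/72}$.
\end{lemma}

\begin{proof}
Write $m=m_j$. The bound exceeds $1$ for $s\le2$, so we may assume that $s$ is a power of two with $2<s\le m$. If $s_j(y)=s$, then the dyadic interval of length $s/m$ containing $y$ has an unbalanced half. For either half $J$, the count $N(J)$ is binomial with mean $\mu=3s/8$, and $J$ is balanced exactly when $|N(J)-\mu|\le\mu/3$. So each half is unbalanced with probability at most $2e^{-\mu/27}=2e^{-s/72}$.
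\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:tail},
\[
\E[Z_j]=\int_0^1\E[s_j(y)]\,dy\le\sum_{s\ge1}4s\,e^{-s/72}=O(1).
\]
Lemma~\ref{lem:cost} now gives $\E[\cost(A)]=O(1+R)=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
By Jensen's inequality for the integral over $y$, and Lemma~\ref{lem:tail},
\[
\E\bigl[e^{Z_j/144}\bigr]\le\int_0^1\E\bigl[e^{s_j(y)/144}\bigr]\,dy\le\sum_{s\ge1}4e^{-s/144}\le576 .
\]
Each $Z_j$ depends only on the items of phase $j$, and the phase boundaries are fixed, so $Z_1,\dots,Z_R$ are independent. Markov's inequality applied to $\prod_je^{Z_j/144}$ shows that $\sum_jZ_j\le144(R\ln576+t)$ with probability at least $1-e^{-t}$. Lemma~\ref{lem:cost} completes the proof.
\end{proof}

\section{Open Questions}

We made no attempt to optimize constants. Is the optimal expected cost $(c+o(1))\ln n$ for some constant $c$, and if so, what is $c$? Our algorithm also relies on knowing the distribution of the items. It would be interesting to see whether the same partition, built on empirical quantiles, gives an equally short proof of the random-order theorem of \cite{FK26}.

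\end{document}
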